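\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RG}{R\Gamma}
\newcommand{\tH}{\widehat{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A wild Chevalley--Weil formula]{A wild Chevalley--Weil formula\\ in every dimension}
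\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F30, 14F40, Secondary 14G17, 20C20}
\keywords{de Rham cohomology, crystalline cohomology, group actions, wild ramification}

\begin{abstract}
Let a finite group with cyclic Sylow $p$-subgroups act on a smooth projective variety in characteristic $p$, so that elements of order $p$ have finitely many fixed points. We prove that, modulo perfect complexes, the de Rham cohomology is the Frobenius twist of the coordinate ring of the wild fixed scheme, and the crystalline cohomology is the $p$-permutation lattice lifting it. The dimension and the characteristic are arbitrary. For any finite group with finitely many wild points we split the Hodge, de Rham and crystalline cohomology, again modulo perfect complexes, into local terms.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be its ring of Witt vectors, and let a finite group $G$ act on a smooth projective variety $X$ over $k$. If $p \nmid \#G$, the cohomology of $X$ is described as a $G$-module by characters; for curves this is the formula of Chevalley and Weil~\cite{CW}. If the action is wildly ramified, characters do not suffice.

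For curves much is known. Valentini and Madan~\cite{VM} computed the holomorphic differentials for cyclic $p$-groups, and Bleher, Chinburg and Kontogeorgis~\cite{BCK} treated groups with cyclic Sylow $p$-subgroups. Garnek~\cite{G1,G2} split the Hodge and de Rham cohomology of a generic $p$-group cover into global and local parts, and computed $H^1_{dR}$ for $\ZZ/p$-covers with a global standard form. For groups with cyclic Sylow $p$-subgroups, the ramification data and the genus determine $H^1_{dR}$ by Garnek and Kontogeorgis~\cite{GK}, and $H^1_{cris}$ by Garnek~\cite{G3}. In higher dimension, Nakajima~\cite{N1,N2} proved that the coherent cohomology of a tame action is a perfect complex, and Bleher and Chinburg~\cite{BC} studied homogeneous coordinate rings. The introduction of~\cite{G1} asks for an extension of its results to higher dimension and to crystalline cohomology. One obstacle is that the quotient of $X$ is then usually singular, so that one cannot pass to intermediate covers as for curves.

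Topology suggests an answer. If $\ZZ/p^n$ acts smoothly on a compact manifold, freely outside a finite set $S$, then the cochain complex agrees with the permutation module on $S$ up to a perfect complex. This is the localization theorem of Smith theory~\cite{Borel}. For wild actions the same statement is false, since an Artin--Schreier curve with one fixed point may have arbitrarily many non-projective summands in $H^1_{dR}$. We show that it becomes true when the fixed set is replaced by the fixed \emph{scheme}.\\

Throughout, $X$ is a smooth projective $k$-scheme of pure dimension $d \ge 1$. We regard $\RG_{dR}(X)$ and $\RG_{cris}(X)$ as objects of the bounded derived categories of finitely generated $k[G]$- and $W[G]$-modules. We write $K \simeq K'$ if $K$ and $K'$ become isomorphic in the quotient by perfect complexes. Consider two conditions:
\begin{enumerate}[(A)]
\item \label{enum:A} every element of order $p$ in $G$ has finitely many fixed points on $X$,
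\item \label{enum:B} the Sylow $p$-subgroups of $G$ are cyclic.
\end{enumerate}
Let $X^C$ denote the fixed scheme of a subgroup $C$. Under~\ref{enum:A}, the \emph{wild fixed scheme}
\[
Z := \bigsqcup_{C \le G,\ \#C = p} X^C
\]
is a finite $G$-scheme. Let $\mc O(Z)$ be its coordinate ring, and write $M^{(p)}$ for the Frobenius twist of a $k[G]$-module $M$. Recall that a \emph{$p$-permutation module} is a direct summand of a permutation module. Our main result is as follows.

\begin{Theorem} \label{thm:main}
Assume \ref{enum:A} and \ref{enum:B}. Then $\mc O(Z)$ is a $p$-permutation $k[G]$-module, and
\[
\RG_{dR}(X) \simeq \mc O(Z)^{(p)}, \qquad \RG_{cris}(X) \simeq \Lambda_Z,
\]
where $\Lambda_Z$ is the unique $p$-permutation $W[G]$-lattice with reduction $\mc O(Z)^{(p)}$.
\end{Theorem}

We assume no inequality between $d$ and $p$. The variety need not lift to $W/p^2$, its Hodge--de Rham spectral sequence need not degenerate, and its crystalline cohomology may have torsion. Condition~\ref{enum:B} is necessary: for every other group the conclusion fails already for some curve (Subsection~\ref{subsec:noncyclic}).

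When the complex splits, Theorem~\ref{thm:main} determines the individual cohomology groups. For $G = \langle \sigma \rangle$ cyclic of order $p^n$, with $n \ge 1$, and $0 \le j < n$, put
\[
G_j := \langle \sigma^{p^j} \rangle, \qquad \ell_j := \length X^{G_j}, \qquad I_j := \ker(W[G] \to W[G/G_j]).
\]

\begin{Corollary} \label{cor:cyclic}
Let $G \cong \ZZ/p^n$ act on a connected $X$, and assume~\ref{enum:A}.
\begin{enumerate}[(1)]
\item Suppose that $H^*_{cris}(X)$ is torsion free and that the class of some $G$-linearized line bundle satisfies the hard Lefschetz theorem over $W$. Then $H^i_{cris}(X)$ is a permutation lattice for even $i$, and a direct sum of copies of $W[G]$ and of the $I_j$ for odd $i$. In particular it is determined by its character.
\item Suppose that $X$ is a $G$-stable complete intersection of degree prime to $p$ in a projective space with a linear action, or a curve with a $G$-fixed point. Put $m_0 := \ell_0 - d - 1$ and $m_j := (\ell_j - \ell_{j-1})/p^j$ for $0<j<n$. Then for some $f \ge 0$:
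\[
H^d_{cris}(X)_{prim} \cong W[G]^{\oplus f} \oplus
\begin{cases}
\bigoplus_{j} W[G/G_j]^{\oplus m_j}, & d \textrm{ even},\\
\bigoplus_{j} I_j^{\oplus m_j}, & d \textrm{ odd}.
\end{cases}
\]
\end{enumerate}
\end{Corollary}

For curves with a fixed point, part (2) recovers the formula of \cite[Theorem~1.2]{G3}.

Without~\ref{enum:B} there is still a decomposition into local terms. Call $x \in X(k)$ \emph{wild} if $p$ divides the order of its stabilizer $G_x$.

\begin{Theorem} \label{thm:local}
Assume~\ref{enum:A}. Let $K$ be one of the complexes $\RG(X, \Omega^j_X)$, $\RG_{dR}(X)$, $\RG_{cris}(X)$. Then
\[
K \simeq \bigoplus_x \Ind_{G_x}^G L_x,
\]
where $x$ runs over representatives of the orbits of wild points, and $L_x$ is a finitely generated $G_x$-module that depends only on the action of $G_x$ on $\wh{\mc O}_{X,x}$.
\end{Theorem}

Theorem~\ref{thm:local} is a fairly formal extension of Nakajima's argument. The work in Theorem~\ref{thm:main} lies in identifying the local terms. For coherent cohomology we do not identify them, but for $G = \ZZ/p$ we give a sharp bound on their number of summands (Proposition~\ref{prop:coherent}).

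Two problems remain open here. We say nothing about fixed loci of positive dimension. Also, the isomorphisms of Theorem~\ref{thm:main} are not canonical, and we do not claim that they respect Frobenius or the Hodge filtration.

\subsection*{Strategy of the proof of Theorem~\ref{thm:main}}
Let $C = \langle \tau \rangle$ have order $p$ and act on $A = k[[x_1, \ldots, x_d]]$ with a fixed scheme of length $\ell$. The main task is to compute the Tate cohomology $\tH^*(C, \Omega_A^\bullet)$. Following Kaledin~\cite{Kaledin} and Lipshitz--Treumann~\cite{LT}, one would like to send a function $f$ to its norm. When one tries to complete the norm to a cocycle, one meets the $p$-form $df \wedge \tau df \wedge \dots \wedge \tau^{p-1} df$. It vanishes if $d<p$, but not in general, and we take a different route.

We adjoin a second set of variables $z$ with trivial action, and filter by the ideal generated by $v = x - z$ and $b = (\tau x - x)|_{x=z}$. On the associated graded ring $\tau$ acts by an affine transformation of $v$. Two further filtrations turn it into the translation $v \mapsto v + b$, which is a product of one-dimensional actions. (Translations by invariants also underlie the moderately ramified actions of Lorenzini and Schr\"oer~\cite{LS}.) This gives the bound $\dim \tH^n(C, \Omega_A^\bullet) \le \ell$. The crystalline Lefschetz formula gives the opposite bound for the sum over all fixed points, so all the spectral sequences degenerate. To find the action of a larger cyclic group, we adjoin one set of variables for each coset of $C$.

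\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects facts from representation theory, and Section~\ref{sec:localization} proves Theorem~\ref{thm:local}. In Section~\ref{sec:global} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:cyclic} from a local statement, Proposition~\ref{prop:key}. Sections~\ref{sec:fixed} and~\ref{sec:translations} study the fixed scheme and translations, and Section~\ref{sec:key} proves Proposition~\ref{prop:key}. Section~\ref{sec:complements} treats coherent cohomology and non-cyclic Sylow subgroups.

\section{Preliminaries} \label{sec:prelim}

A \emph{lattice} is a $W[G]$-module that is free of finite rank over $W$. The quotient of the bounded derived category by perfect complexes is the stable category of finite dimensional $k[G]$-modules, respectively of lattices \cite{Rickard,Buchweitz}. Thus every complex $K$ satisfies $K \simeq M$ for a module, respectively a lattice, $M$, which is unique up to projective summands. Morphisms in this category are given by Tate hypercohomology:
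\begin{equation} \label{eqn:hom}
\underline{\operatorname{Hom}}(L, K) = \tH^0(G, L^\vee \otimes K).
\end{equation}
Idempotents split, by the Krull--Schmidt theorem. Tate hypercohomology is defined for all bounded complexes, finitely generated or not. If $C \unlhd G$ and $K$ is a complex of $G$-modules, then $G/C$ acts on $\tH^*(C,K)$. If $K$ is a graded commutative dg algebra, then $\tH^0(C,K)$ is a commutative ring.

Let $P$ be a Sylow $p$-subgroup of $G$. A \emph{$P$-basis} is a basis permuted by $P$. We use the following facts, cf. \cite{Broue} and \cite[\S\S 3.11, 5.5]{Benson}.
\begin{enumerate}[(P1)]
\item A module is $p$-permutation if and only if it has a $P$-basis. Every $p$-permutation $k[G]$-module lifts to a unique $p$-permutation lattice.
\item For a $p$-permutation $k[G]$-module $M$ and $Q \le P$, the Brauer quotient $M(Q)$ is $M^Q$ modulo transfers from proper subgroups. The $Q$-fixed elements of a $P$-basis form a basis of it, and $(M \otimes M')(Q) \cong M(Q) \otimes M'(Q)$.
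\item A $p$-permutation $k[G]$-module is determined by the values of the Brauer characters of the $M(Q)$ at the $p'$-elements of $N_G(Q)$.
\end{enumerate}

\begin{Lemma} \label{lem:split}
Let $M$ be a finite dimensional $k[G]$-module.
\begin{enumerate}[(1)]
\item If $M$ has a finite $G$-stable filtration whose steps are spanned by subsets of one $P$-basis, then $M \cong \gr M$.
\item Let $O$ be a finite local $k$-algebra with a $G$-action. Suppose that $M$ is a free $O$-module, that $G$ acts semilinearly, and that $P$ permutes an $O$-basis. Then $M \cong O \otimes_k M/\mf m_O M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A surjection of $k[G]$-modules that splits over $P$ splits over $G$. This proves (1). In (2) it gives an equivariant section of $M \to M/\mf m_O M$, whose $O$-linear extension is an isomorphism by Nakayama's lemma.
\end{proof}

If $C = \langle \tau \rangle$ has order $p$, every $W[C]$-lattice has the form $M = W^{a} \oplus W[\zeta_p]^{b} \oplus W[C]^{c}$, cf. \cite[\S 34B]{CR}. For every $n$ we then have:
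\begin{equation} \label{eqn:ab}
\dim_k \tH^n(C, M/pM) = a + b, \qquad \tr(\tau \mid M) = a - b.
\end{equation}
The next lemma is close to results of Torrecillas and Weigel~\cite{TW} and of Yakovlev (see~\cite{G3}). We include a direct proof.

\begin{Lemma} \label{lem:lattice}
Suppose that $P$ is cyclic.
\begin{enumerate}[(1)]
\item Let $C \unlhd G$ have order $p$ and let $M$ be a $W[G]$-lattice with $b=0$. Then $M$ is the direct sum of a projective lattice and a lattice on which $C$ acts trivially.
\item Let $S$ be a finite $P$-set. If a $W[P]$-lattice $M$ has the same reduction and the same character as $W[S]$, then $M \cong W[S]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The central element $\nu := \sum_{c \in C} c$ kills the lattice $M' := M/M^C$. The ring $W[P]/(\nu)$ is a discrete valuation ring, so $M'$ is free over it. Being a summand of $\Ind_P^G M'$, the lattice $M'$ is projective over $W[G]/(\nu)$. Hence its projective cover $\Pi$ over $W[G]$ satisfies $\Pi/\nu\Pi \cong M'$. Lift the cover to $f : \Pi \to M$, and write $M = W^a \oplus F$ over $C$, with $F$ free. The composite $\Pi \to F$ is a map of free $W[C]$-modules which is bijective modulo $\nu$. It is therefore bijective. So $f$ is injective, and its cokernel is a lattice with trivial $C$-action. Finally, an extension of a lattice by a projective lattice splits.

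(2) We may assume that $P \neq 1$. Let $C \le P$ have order $p$. By~\eqref{eqn:ab}, $a+b = \#S^C = a-b$. Thus $b=0$, and $M = M_0 \oplus (\textrm{free})$ by (1), with $C$ trivial on $M_0$. As $P$ acts freely on $S \setminus S^C$, the Krull--Schmidt theorem shows that $M_0$ has the same reduction and the same character as $W[S^C]$. Apply induction to $P/C$.
\end{proof}

\begin{Lemma} \label{lem:filtered}
Let $C$ be cyclic and let $K = F^0 \supset F^1 \supset \dots$ be a bounded complex of $k[C]$-modules with a complete and separated filtration. Suppose that each $\tH^n(C, \gr K)$ is finite dimensional. Then
\[
\dim \tH^n(C,K) \le \dim \tH^n(C, \gr K).
\]
If equality holds for all $n$, then $\gr \tH^*(C,K) = \tH^*(C, \gr K)$, compatibly with products and with filtered group actions.
\end{Lemma}
\begin{proof}
By periodicity, $\gr^m K$ has no Tate cohomology for large $m$. By completeness the same holds for $F^m$. Now use the spectral sequence of the finitely filtered complex $K/F^m$.
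\end{proof}

\section{Localization} \label{sec:localization}

In this section we assume only~\ref{enum:A}. We compute $\RG_{cris}(X)$ by the de Rham--Witt complex. For a regular $k$-algebra $A$ there is a functorial quasi-isomorphism between $W\Omega_A^\bullet \otimes^L_W k$ and $\Omega_A^\bullet$, cf. \cite{Illusie,BLM}. For $A = k[[x_1, \ldots, x_d]]$ the $x_i$ form a $p$-basis, so the usual and the continuous differentials agree.

Let $K$ be $\RG(X, \mc F)$ for a coherent $G$-sheaf $\mc F$, or $\RG_{dR}(X)$, or $\RG_{cris}(X)$. For $A = \wh{\mc O}_{X,x}$ let $K_x$ be $\wh{\mc F}_x$, $\Omega_A^\bullet$ or $W\Omega_A^\bullet$, respectively.

\begin{Proposition} \label{prop:localization}
Let $H \le G$, and let $L$ be a finite dimensional $k[H]$-module, or a $W[H]$-lattice in the crystalline case. Then restriction induces an isomorphism
\[
\tH^*(H, L^\vee \otimes K) \cong \tH^*\Big(H, L^\vee \otimes \bigoplus_{x \textrm{ wild}} K_x\Big).
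\]
\end{Proposition}
\begin{proof}
In the coherent case we may absorb $L^\vee$ into $\mc F$. Let $\pi : X \to Y := X/H$ be the quotient. The sheaves $\mc H^n := \tH^n(H, \pi_* \mc F)$ are coherent, and the \v{C}ech complex of a finite affine cover of $Y$ gives a spectral sequence
\[
H^m(Y, \mc H^n) \Rightarrow \tH^{m+n}(H,K).
\]
Every trace $\sum_{h \in H} hf$ of a function kills $\mc H^n$. If $x$ is not wild, choose $f$ equal to $1$ at $x$ and to $0$ on the rest of its orbit. Its trace is a unit at $\pi(x)$. So $\mc H^n$ is supported on the image of the wild points, and the spectral sequence degenerates. Since completion is flat, the claim follows.

The Hodge filtration gives the de Rham case. In the crystalline case, the de Rham case shows that $p$ acts bijectively on the Tate cohomology of the cone. These $W$-modules are killed by $\#H$, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
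Take $H = G_x$. By Proposition~\ref{prop:localization} and~\eqref{eqn:hom}, the functor $L \mapsto \tH^0(G_x, L^\vee \otimes K_x)$ is a direct summand of a representable functor on the stable category. It is therefore represented by some $L_x$, which we take without projective summands. The functor, and hence $L_x$, depends only on the action on $\wh{\mc O}_{X,x}$. Now take $H=G$. By Shapiro's lemma, $K$ and $\bigoplus_x \Ind_{G_x}^G L_x$ represent the same functor.
\end{proof}

\section{The de Rham and crystalline cohomology} \label{sec:global}

By a \emph{local action} we mean the following data. The group is $G = P \rtimes T$, where $P \ne 1$ is a cyclic $p$-group and $T$ is cyclic of order prime to $p$. It acts by $k$-algebra automorphisms on $A = k[[x_1, \ldots, x_d]]$. If $C = \langle \tau \rangle$ is its subgroup of order $p$, we require that
\[
O := A/(\tau x_1 - x_1, \ldots, \tau x_d - x_d)
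\]
has finite dimension $\ell$.

\begin{Proposition} \label{prop:key}
For every local action the following hold.
\begin{enumerate}[(1)]
\item $O$ has a $P$-basis. For $C \le Q \le P$, the number of its $Q$-fixed elements is the length of the fixed scheme of $Q$.
\item $\dim_k \tH^n(C, \Omega_A^\bullet) \le \ell$ for all $n$.
\item If equality holds in (2) for all $n$, then $\tH^0(C, \Omega_A^\bullet) \cong O^{(p)}$ as $k[G]$-modules.
\end{enumerate}
\end{Proposition}

Sections~\ref{sec:fixed}--\ref{sec:key} prove this proposition. Here we derive the global results from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p \nmid \#G$, every complex is perfect and $Z$ is empty. Otherwise let $P$ be a Sylow $p$-subgroup and $C = \langle \tau \rangle$ its subgroup of order $p$.

\medskip\noindent\textbf{Step I: we may assume that $C \unlhd G$.}
Let $N := N_G(C)$. All subgroups of order $p$ are conjugate, so $\mc O(Z) = \Ind_N^G \mc O(X^C)$. By~\ref{enum:B}, $C$ normalizes no other subgroup of order $p$. Hence $P$ acts on $G/N$ freely outside one fixed point, and $W[G/N]$ is the sum of $W$ and a projective lattice. It follows that $\Ind_N^G \Res_N^G K \simeq K$ for every $K$. Induction preserves $p$-permutation modules and the relation $\simeq$. So we may replace $G$ by $N$, and then $Z = X^C$.

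\medskip\noindent\textbf{Step II: equality holds in Proposition~\ref{prop:key}(2).}
Choose a lattice $M \simeq \RG_{cris}(X)$. Then $M/pM \simeq \RG_{dR}(X)$. An element $1 \neq g \in P$ has trace zero on projective lattices. The crystalline Lefschetz formula \cite{Berthelot,GM} therefore gives
\begin{equation} \label{eqn:lefschetz}
\tr(g \mid M) = (\Gamma_g \cdot \Delta_X) = \length X^g.
\end{equation}
The last equality holds because the graph and the diagonal are smooth and meet properly. Let $a,b$ be as in~\eqref{eqn:ab}. Propositions~\ref{prop:localization} and~\ref{prop:key}(2) yield:
\[
a + b = \sum_{x \in Z} \dim \tH^n(C, \Omega^\bullet_{\wh{\mc O}_{X,x}}) \le \length Z = a - b.
\]
Thus $b = 0$, and equality holds in Proposition~\ref{prop:key}(2) for every $x \in Z$ and every $n$. By Lemma~\ref{lem:lattice}(1) we may assume that $C$ acts trivially on $M$. Then, as $k[G]$-modules:
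\begin{equation} \label{eqn:Mmodp}
M/pM = \tH^0(C, M/pM) \cong \bigoplus_{x \in Z} \tH^0(C, \Omega^\bullet_{\wh{\mc O}_{X,x}}).
\end{equation}

\medskip\noindent\textbf{Step III: we identify $M$.}
Let $C \le Q \le P$, let $s$ be a $p'$-element normalizing $Q$, and put $H := Q \rtimes \langle s \rangle$. Each stabilizer $H_x$ with $x \in Z$ defines a local action. By~\eqref{eqn:Mmodp} and Proposition~\ref{prop:key}(3), the modules $M/pM$ and $\mc O(Z)^{(p)}$ are isomorphic over $H$. Taking $H=P$ and using Proposition~\ref{prop:key}(1), we see that both are $p$-permutation modules. Varying $H$, we conclude from (P3) that they are isomorphic over $G$. This proves the de Rham statement.

Let $S$ be a $P$-basis of $M/pM$. By Proposition~\ref{prop:key}(1) and~\eqref{eqn:lefschetz}, $\# S^g = \tr(g \mid M)$ for $1 \ne g \in P$. The same clearly holds for $g=1$. Lemma~\ref{lem:lattice}(2) shows that $M \cong W[S]$ over $P$. Hence $M \cong \Lambda_Z$ by (P1).
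\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
(1) A linearized line bundle defines a morphism $\RG_{cris}(X) \to \RG_{cris}(X)[2]$ in the derived category of $W[G]$-modules. By Deligne's criterion \cite[Th\'eor\`eme~1.5]{Deligne}, hard Lefschetz implies that $\RG_{cris}(X) \cong \bigoplus_i H^i_{cris}(X)[-i]$. So each $H^i_{cris}(X)[-i]$ is stably a summand of $\Lambda_Z$, which is a sum of the indecomposable lattices $W[G/G_j]$. As $G$ is cyclic, $K[2] \simeq K$ for all $K$. Moreover $W[G/G_j][-1] \simeq I_j$. This gives the decompositions. For each parity the characters of the listed lattices are linearly independent.

(2) In both cases the hypotheses of (1) hold, and the non-primitive cohomology consists of $d+1$ copies of $W$ in even degrees; for complete intersections see~\cite{SGA7}. Hence $\Lambda_Z \simeq W^{d+1} \oplus H^d_{cris}(X)_{prim}[-d]$. A permutation basis of $\Lambda_Z$ has $\ell_j$ elements fixed by $G_j$. So it has $\ell_0$ fixed elements and $(\ell_j - \ell_{j-1})/p^j$ orbits of size $p^j$ for $0<j<n$.
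\end{proof}

\section{The fixed scheme} \label{sec:fixed}

Fix a local action. Let $P = \langle \sigma \rangle$ have order $pq$, and take $\tau = \sigma^q$. All simple $k[G]$-modules are one-dimensional. Hence we may choose the coordinates so that
\begin{equation} \label{eqn:coordinates}
s x_i = \lambda_i(s) x_i \quad (s \in T), \qquad
\sigma x_i = \varphi_i(x) \equiv x_i \mod (x_{i+1}, \ldots, x_d) + \mf m_A^2.
\end{equation}
Let $R := k[[z_{j,i} : j \in \ZZ/q,\ 1 \le i \le d]]$ and write $z_j := (z_{j,1}, \ldots, z_{j,d})$. The group $G/C$ acts on $R$ by
\[
\sigma z_{j,i} = z_{j+1,i}, \qquad s z_{j,i} = \lambda_i(s) z_{rj,i} \quad \textrm{ if } s \sigma s^{-1} = \sigma^r.
\]
The surjection $R \to O$, $z_j \mapsto \sigma^j x$, is equivariant. Its kernel $\mf b$ is generated by the elements
\[
b_{j,i} := \varphi_i(z_j) - z_{j+1,i},
\]
as one sees by eliminating $z_1, \ldots, z_{q-1}$. These $qd$ elements form a regular sequence, and $\sigma b_{j,i} = b_{j+1,i}$.

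\begin{Lemma} \label{lem:periodic}
Proposition~\ref{prop:key}(1) holds. Moreover, some $P$-stable subset $\mc E \subset R$ maps bijectively onto a basis of $O$.
\end{Lemma}
\begin{proof}
Choose $e \ge 2$ with $\mf m_R^e \subset \mf m_R \mf b$. Let $\psi_i$ be the sum of $x_i^e$ and of the terms of $\varphi_i$ of degree less than $e$. By Nakayama's lemma the elements $\psi_i(z_j) - z_{j+1,i}$ generate $\mf b$. So $O$ is a $P$-stable direct factor of the algebra
\[
D := k[z]/(\psi_i(z_j) - z_{j+1,i}).
\]
The relations have leading terms $z_{j,i}^e$. Thus the monomials with exponents less than $e$ form a $P$-basis of $D$, and $k[z] \to D$ has a $P$-equivariant linear section. By (P1) the summand $O$ has a $P$-basis. Let $\mc E$ be its image under this section.

Let $\ol Q := Q/C$ have index $q'$ in $P/C$. The norm $f \mapsto \prod_{g \in \ol Q} gf$ induces a ring homomorphism $D \to D(\ol Q)$, since the mixed terms in the norm of a sum are transfers from proper subgroups. It is semilinear for a power of Frobenius. It is surjective, since every fixed monomial is a norm. It factors through $D/(gf - f : g \in Q,\ f \in D)$. This last algebra has the same presentation as $D$ with $q'$ in place of $q$. Its dimension $e^{dq'}$ is the number of fixed monomials, so it maps bijectively to $D(\ol Q)$. The same then holds for the factor $O$, and (P2) finishes the proof.
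\end{proof}

Let $U_1 \subset R$ be the span of the monomials with all exponents less than $p$, and $U_2 \subset R$ the span of their $p$-th powers. Both are $G$-stable. We identify $U := U_1 \otimes U_2$ with the span of the monomials with exponents less than $p^2$. Put $V := \mf b/\mf m_R \mf b$, and let $\ol S(V)$ be the symmetric algebra of $V$ modulo the $p$-th powers of elements of $V$.

\begin{Lemma} \label{lem:twist}
$O^{(p)} \otimes U_1 \cong O \otimes \ol S(V)$ as $k[G]$-modules.
\end{Lemma}
\begin{proof}
We compute $R' := R/(b_{j,i}^p)$ in two ways. Since $R = k[[z^p]] \otimes U_1$, we have $R' \cong O^{(p)} \otimes U_1$. On the other hand, the $\mf b$-adic filtration has $\gr R' = O[b]/(b_{j,i}^p)$. The elements $\epsilon b^\alpha$, with $\epsilon \in \mc E$ and all exponents less than $p$, form a $P$-basis adapted to this filtration. Now apply both parts of Lemma~\ref{lem:split}.
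\end{proof}

\begin{Lemma} \label{lem:cancel}
If a finite dimensional $k[G]$-module $M$ satisfies $M \otimes U \cong O^{(p)} \otimes U$, then $M \cong O^{(p)}$.
\end{Lemma}
\begin{proof}
The module $U$ has a $P$-basis and contains $k$ as a summand. Hence $M$ is a $p$-permutation module. By (P2) and (P3) it suffices to show that the Brauer character of $U(Q)$ has no zero on $T$, for every $Q \le P$. Let $w_1, \ldots, w_t$ be the products over the $Q$-orbits of variables. Then $U(Q) \cong k[w]/(w_1^{p^2}, \ldots, w_t^{p^2})$. This ideal is invariant under linear changes of coordinates, so we may diagonalize a given $s \in T$. The character value is then a product of sums $1 + \zeta + \dots + \zeta^{p^2-1}$, where $\zeta$ is a root of unity of order prime to $p$. No such sum vanishes.
\end{proof}

\section{Translations} \label{sec:translations}

From now on we abbreviate $\tH^*(C,K)$ to $\tH^*(K)$. We write $\Nm$ and $\tr$ for the norm and the trace of $C$. Let $P$ act on $k[v, b_j : j \in \ZZ/q]$ by
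\[
\sigma v = v + b_0, \qquad \sigma b_j = b_{j+1}.
\]
Then $\tau v = v + \beta$, where $\beta := \sum_j b_j$, and $\Nm(v) = v^p - \beta^{p-1} v$. Let $L$ be the de Rham complex of $k[v,b]$ over $k[b]$. We grade it by giving $v$, $dv$ and the $b_j$ degree $1$. Put $\theta_j := \sigma^j \Nm(v)^p$.

\begin{Lemma} \label{lem:translation}
There is a class $y \in \tH^0(L)$ of degree $p$ such that, with $y_j := \sigma^j y$:
\[
\tH^*(L/(\theta_j)_j) = \tH^*(k) \otimes k[b_j, y_j : j \in \ZZ/q]/(b_j^p + y_j - y_{j+1},\ y_j^p).
\]
If the action on $L$ extends to a graded action of $G$ with $sv = \lambda(s) v$ for $s \in T$, then $sy = \lambda(s)^p y$.
\end{Lemma}
\begin{proof}
Let $L_0 \subset L$ be the de Rham complex of $k[v, \beta]$ over $k[\beta]$. Its part of degree $n$ is $S^n \to S^{n-1} dv$, where $S^n$ is the space of forms of degree $n$ in $v, \beta$. We have
\begin{equation} \label{eqn:traces}
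\tr(v^r) = 0 \quad (0 \le r < p-1), \qquad \tr(v^{p-1}) = -\beta^{p-1}.
\end{equation}
So $S^{p-1}$ is free over $k[C]$. For $n \ge -1$, multiplication by $\Nm(v)$ embeds $S^n$ in $S^{n+p}$ with the free complement $\beta^{n+1} S^{p-1}$. It therefore induces an isomorphism on Tate cohomology.

In degrees divisible by $p$ the module $S^{n-1}$ is free, so the Tate cohomology of $L_0$ is that of $S^n$. Let $y$ be the class of degree $p$ corresponding to $\Nm(v)$. It follows that $y^p$ is the class of $\theta_0$. Also $\beta^p = -\tr(\beta v^{p-1})$ has class zero. An element $s \in T$ preserves the lines $kv$ and $k\beta$, and multiplies $\Nm(v)$ by $\lambda(s)^p$. This proves the last assertion.

On the Tate cohomology of both terms of $L_0$, the class $y$ acts as $\Nm(v)$. By the five lemma, multiplication by $y$ maps the degree $n$ part of $\tH^*(L_0)$ bijectively to the degree $n+p$ part, for $n \ge 0$. For $0 \le n<p$ the map $S^n \to S^{n-1} dv$ is onto, with kernel $k\beta^n$. Since $L = L_0 \otimes k[b_1, \ldots, b_{q-1}]$, we obtain:
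\begin{equation} \label{eqn:HL}
\tH^*(L) = \tH^*(k) \otimes k[b, y]/(\beta^p).
\end{equation}

We claim that $\sigma y = y + b_0^p$. The periodic resolution identifies $\tH^0(L)$ with the group of pairs $(f, \omega)$ such that $\tau f = f$ and $df = \tr \omega$, modulo the pairs $(\tr h,\ dh + (\tau - 1)\eta)$. By~\eqref{eqn:traces}, $y$ is represented by $(\Nm(v), v^{p-1} dv)$. Let $h$ be the reduction of the integral polynomial $((v+b_0)^p - v^p - b_0^p)/p$. Its leading term in $v$ is $b_0 v^{p-1}$, so $\tr h = -\beta^{p-1} b_0$. Thus $\sigma y - y$ is represented by
\[
\big(b_0^p - \beta^{p-1} b_0,\ ((v+b_0)^{p-1} - v^{p-1})\, dv\big) = (b_0^p, 0) + (\tr h, dh),
\]
which proves the claim.

We may now rewrite the ring in~\eqref{eqn:HL} as $k[b_j, y_j]/(b_j^p + y_j - y_{j+1})$. It is free over $k[y_0, \ldots, y_{q-1}]$. The $\theta_j$ are closed and $C$-invariant, and they form a regular sequence on the terms of $L$. Their classes $y_j^p$ form a regular sequence on $\tH^*(L)$. Dividing by one $\theta_j$ at a time and using the long exact sequences, we get the lemma.
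\end{proof}

\section{The local terms} \label{sec:key}

We now prove parts (2) and (3) of Proposition~\ref{prop:key}, in the notation of Section~\ref{sec:fixed}. Let $G$ act diagonally on $B := k[[x,z]]$, and let $\mf a$ be the kernel of the equivariant surjection $B \to O$. It is generated by the regular sequence consisting of the $b_{j,i}$ and the elements
\[
v_i := x_i - z_{0,i}.
\]
Put $\theta_{j,i} := \sigma^j \Nm(v_i)^p$. The group $G$ permutes these elements up to scalars. Up to sign, $\theta_{j,i}$ is a Weierstrass polynomial of degree $p^2$ in $z_{j,i}$, whose coefficients are $p$-th powers in $A$. Consider the dg algebra
\[
K := B/(\theta_{j,i}) \otimes_A \Omega_A^\bullet, \qquad dz_{j,i} = 0.
\]
By Weierstrass division, $K \cong \Omega_A^\bullet \otimes_k U$ as complexes of $k[G]$-modules. As $C$ acts trivially on $U$:
\begin{equation} \label{eqn:K}
\tH^n(K) \cong \tH^n(\Omega_A^\bullet) \otimes U, \qquad u := \dim U = p^{2qd}.
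\end{equation}

\subsection*{Step I: three degenerations}
We first describe them before dividing by the $\theta_{j,i}$.

Filter the $j$-forms by $F^n := \mf a^{n-j} \otimes_A \Omega_A^j$, where $\mf a^m := B$ for $m \le 0$. This filtration is multiplicative, complete, and stable under $G$ and the differential. The associated graded algebra is the de Rham complex of $O[v,b]$ over $O[b] = \gr_{\mf b} R$. The group $C$ acts trivially on $O[b]$. Since $\sigma v = b_0 + \varphi(x) - \varphi(z_0)$, on the graded algebra we have
\begin{equation} \label{eqn:affine}
\sigma v = b_0 + Jv,
\end{equation}
where $J \in M_d(O)$ is the Jacobian matrix of $\varphi$.

Secondly, tensor with $k$ over $O$. We get the de Rham complex of $k[v,b]$ over $k[b]$. By~\eqref{eqn:coordinates} the matrix $J$ becomes upper triangular and unipotent.

Thirdly, give $v_i$, $dv_i$ and $b_{j,i}$ weight $i$, and filter by the spans of the monomials of weight at least $n$. This filtration is $G$-stable. Indeed, by~\eqref{eqn:affine} the $v_l$ and $b_{j,l}$ with $l \ge i$ span the $k[P]$-module generated by the $T$-eigenvectors $v_i, \ldots, v_d$. The associated graded algebra is $L^{\otimes d}$, with $L$ as in Section~\ref{sec:translations} and $\lambda = \lambda_i$ on the $i$-th factor.

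At the last stage the $\theta_{j,i}$ become the elements $\theta_j$ of the $d$ factors, which form a regular sequence. If the initial forms of a sequence are regular, then the sequence is regular, and dividing by it commutes with passing to the graded ring (cf.~\cite{VV}). If a sequence in a flat $O$-algebra is regular modulo $\mf m_O$, then it is regular and the quotient is flat over $O$. Working backwards through the three stages, we obtain dg algebras with $G$-action
\[
K_1 := \gr_F K, \qquad K_2 := K_1 \otimes_O k, \qquad K_3 := \gr K_2 = \bigotimes_{i=1}^d L/(\theta_j)_j,
\]
and the terms of $K_1$ are free over $O$.

\subsection*{Step II: the upper bound}
By Lemma~\ref{lem:translation}, the Tate cohomology of $L/(\theta_j)_j$ is free over $\tH^*(k)$ on classes in $\tH^0$. So each homogeneous part of this complex is stably isomorphic, as a complex of $k[C]$-modules, to a trivial module. Taking tensor products gives:
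\begin{equation} \label{eqn:K3}
\tH^*(K_3) = \tH^*(k) \otimes k[b_{j,i}, y_{j,i}]/(b_{j,i}^p + y_{j,i} - y_{j+1,i},\ y_{j,i}^p).
\end{equation}
Call $b^\alpha y^\delta$ a \emph{reduced monomial} if all its exponents are less than $p$. The reduced monomials form a $P$-basis of $\tH^0(K_3)$, and there are $u$ of them.

A composition series of $O$ filters $K_1$ by complexes of $k[C]$-modules, with $\ell$ graded pieces isomorphic to $K_2$. We apply Lemma~\ref{lem:filtered} three times, the last time in each degree separately:
\begin{equation} \label{eqn:chain}
\dim \tH^n(K) \le \dim \tH^n(K_1) \le \ell \dim \tH^n(K_2) \le \ell \dim \tH^n(K_3) = \ell u.
\end{equation}
Together with~\eqref{eqn:K} this proves Proposition~\ref{prop:key}(2).

\subsection*{Step III: the module structure}
Assume now that $\dim \tH^n(\Omega_A^\bullet) = \ell$ for all $n$. Then all inequalities in~\eqref{eqn:chain} are equalities. By Lemma~\ref{lem:filtered}:
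\[
\gr \tH^0(K) = \tH^0(K_1), \qquad \gr \tH^0(K_2) = \tH^0(K_3).
\]
The spectral sequence of the composition series degenerates as well. Hence $\tH^0(K_1) \to \tH^0(K_2)$ is onto, and any lift of a basis generates $\tH^0(K_1)$ over $O$. By counting dimensions, it is an $O$-basis.

We can therefore lift each $y_{0,i}$ successively to classes of degree $p$ in $\tH^0(K_2)$ and $\tH^0(K_1)$, and then to $F^p \tH^0(K)$. At each stage define $y_{j,i} := \sigma^j y_{0,i}$. This depends only on $j$ modulo $q$, because $\tau$ acts trivially on Tate cohomology. Elements of $R$ are closed and $C$-invariant, so they also define classes in $\tH^0(K)$. We find that:
\begin{itemize}
\item the reduced monomials form a $P$-basis of $\tH^0(K_2)$ adapted to the weight filtration,
\item they form an $O$-basis of $\tH^0(K_1)$ permuted by $P$,
\item their products with the elements of $\mc E$ form a $P$-basis of $\tH^0(K)$ adapted to $F$.
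\end{itemize}
Lemma~\ref{lem:split} gives isomorphisms of $k[G]$-modules:
\begin{equation} \label{eqn:isos}
\tH^0(K) \cong \tH^0(K_1) \cong O \otimes \tH^0(K_2) \cong O \otimes \tH^0(K_3).
\end{equation}

By Lemma~\ref{lem:translation}, $G$ acts on the $y_{j,i} \in \tH^0(K_3)$ as it does on the $z_{j,i}^p$. The span of the $b_{j,i}$ in $K_3$ is the graded module of $V$ for the weight filtration, which is isomorphic to $V$ by Lemma~\ref{lem:split}(1). Filter the ring in~\eqref{eqn:K3} by powers of the ideal $(y_{j,i})$. The reduced monomials are adapted to this filtration, so $\tH^0(K_3) \cong \ol S(V) \otimes U_2$. Combining this with \eqref{eqn:K}, \eqref{eqn:isos} and Lemma~\ref{lem:twist}, we get:
\[
\tH^0(\Omega_A^\bullet) \otimes U \cong O \otimes \ol S(V) \otimes U_2 \cong O^{(p)} \otimes U.
\]
Lemma~\ref{lem:cancel} now proves Proposition~\ref{prop:key}(3). \qed

\section{Complements} \label{sec:complements}

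\subsection{Coherent cohomology}
Let $J_i$ be the indecomposable $k[\ZZ/p]$-module of dimension~$i$. Let $c(p,d)$ be the number of non-projective indecomposable summands of $(J_1 \oplus \dots \oplus J_{p-1})^{\otimes d}$. For example, $c(2,d) = 1$.

\begin{Proposition} \label{prop:coherent}
Let $G = \ZZ/p$ satisfy~\ref{enum:A}, and let $\mc F$ be a $G$-equivariant vector bundle of rank $r$. If $\RG(X, \mc F) \simeq M$, then $M$ has at most $r\, c(p,d)\, p^{-d} \length Z$ non-projective indecomposable summands. The bound is attained, with $Z \ne \varnothing$, for all $p$ and $d$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{prop:localization}, the number of these summands is $\sum_x \dim \tH^0(\wh{\mc F}_x)$. Put $E := \wh{\mc F}_x$ and apply Step~I of Section~\ref{sec:key}, with $q=1$, to
\[
E \otimes_A B/(\Nm(v_1), \ldots, \Nm(v_d)) \cong E^{\oplus p^d}.
\]
At the second stage use a composition series of the $O[C]$-module $E \otimes_A O$. The result is $r\ell$ copies of $(k[v,\beta]/(\Nm v))^{\otimes d}$. The module $k[v,\beta]/(\Nm v)$ is the sum of $J_1, \ldots, J_{p-1}$ and a free module. So Lemma~\ref{lem:filtered} gives the bound.

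Let $X_0$ be the smooth projective model of $y^p - y = x^{mp-1}$, with $m \ge 1$. Its fixed scheme has length $mp$, and \cite[Corollary~1.2]{G1} gives $\RG(X_0, \mc O) \simeq (J_1 \oplus \dots \oplus J_{p-1})^{\oplus m}$. Equality therefore holds for the structure sheaf of $X_0^d$.
\end{proof}

\subsection{Non-cyclic Sylow subgroups} \label{subsec:noncyclic}
Suppose that $G$ does not satisfy~\ref{enum:B}. Then it has a subgroup $H$ isomorphic to $(\ZZ/p)^2$ or, for $p=2$, to the quaternion group of order $8$. Let $X_0$ be $\PP^1$ with a faithful action of $H$ by translations in the first case. In the second case let it be the supersingular elliptic curve, with $H$ acting by group automorphisms. The curve $X := G \times^H X_0$ satisfies~\ref{enum:A}, and $\RG_{dR}(X_0)$ is a summand of $\RG_{dR}(X)$ over $H$.

The class of the $H$-fixed point splits $k[-2]$ off $\RG_{dR}(X_0)$. The object $k[-2]$ is represented by the second syzygy of $k$. Since $H$ needs exactly two generators, this is a non-projective indecomposable module of dimension $\#H + 1$. Indecomposable permutation $k[H]$-modules have dimension at most $\#H$. Hence $\RG_{dR}(X)$ is not stably isomorphic to any $p$-permutation module.

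\end{document}
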